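\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Tbb}{\mathbb{T}}
\newcommand{\Rbb}{\mathbb{R}}
\newcommand{\Zbb}{\mathbb{Z}}
\newcommand{\gt}{\tilde g}
\newcommand{\vt}{\tilde v}
\newcommand{\Ic}{\mathcal I}
\newcommand{\Jc}{\mathcal J}
\newcommand{\Mc}{\mathcal M}
\newcommand{\Tc}{\mathcal T}
\newcommand{\Uc}{\mathcal U}
\newcommand{\Gc}{\mathcal G}
\newcommand{\step}[1]{\medskip\noindent\underline{#1:}}

\begin{document}

\title[Rendall's conjecture in plane symmetry]{On Rendall's blow-up conjecture for plane-symmetric self-gravitating fluids: the full range of sound speeds}
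\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rendall conjectured that perturbations of the FLRW solutions of the Einstein-Euler equations with a positive cosmological constant and equation of state $p=\sigma\rho$, $\frac13<\sigma<1$, develop a fractional density gradient that is unbounded at future timelike infinity. Oliynyk proved that this occurs for $\Tbb^2$-symmetric fluids on a fixed background when $\sigma<\frac49$. We prove the conjecture in plane symmetry, with gravitational coupling, for every $\sigma\in(\frac13,1)$. All small plane-symmetric perturbations of FLRW are future global and causally geodesically complete, and the gradient blows up for an open and dense set of them. On the fixed background, we obtain global existence for large data under one explicit inequality. We also determine, for open sets of small data, the blow-up rate at a rarefactive zero of the velocity, which changes form at $\sigma=\frac23$. The proofs rest on an invariant region for the derivatives of the Riemann invariants that is built from an exact collapsing flow.
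\end{abstract}

\maketitle

\section{Introduction}\label{intro}

A perfect fluid with proper energy density $\rho>0$, unit four-velocity $\vt^i$ and pressure $p=\sigma\rho$, evolving in the presence of the cosmological constant $\Lambda=3$, satisfies
\begin{equation}\label{EE}
\tilde G^{ij}+3\gt^{ij}=\gamma\tilde T^{ij},\qquad \tilde\nabla_i\tilde T^{ij}=0,\qquad \tilde T^{ij}=(\rho+p)\vt^i\vt^j+p\gt^{ij}.
\end{equation}
The value $\gamma=1$ gives the Einstein-Euler equations, while $\gamma=0$ describes a test fluid. We study plane-symmetric solutions on $(0,1]\times\Tbb^3$ in areal coordinates. This means that
\begin{equation}\label{ansatz}
\gt=\frac1{t^2}\Bigl(-\frac{dt^2}{h^2}+b^2dx^2+dy^2+dz^2\Bigr),\qquad
\vt=-th\cosh\theta\,\partial_t+\frac tb\sinh\theta\,\partial_x,
\end{equation}
where $h>0$, $b>0$, $\theta$ and $\rho$ depend only on $(t,x)$. Time runs from $t=1$ down to future timelike infinity at $t=0$. When $\gamma=0$ we always take $h=b=1$, which is exactly the $\Tbb^2$-symmetric setting of \cite{Oli24}. The flat Friedmann-Lema\^itre-Robertson-Walker (FLRW) solutions are
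\begin{equation}\label{FLRW}
\rho=\rho_ct^{3(1+\sigma)},\qquad \theta=0,\qquad h^2=1+\tfrac13\gamma\rho,\qquad b=1,
\end{equation}
where $\rho_c>0$ is a constant.

These solutions are nonlinearly stable to the future for $0\le\sigma\le\frac13$ \cite{HS15,LV13,RS13,Spe12}. For $\frac13<\sigma<1$, Rendall \cite{Ren04} was led by formal expansions to conjecture a different behaviour. The fluid should tilt towards a null direction except where its velocity vanishes, and near such points the fractional density gradient $\partial_x\rho/\rho$ should become unbounded as $t\searrow0$. This has been seen numerically for test fluids \cite{MO23}, and for self-gravitating fluids with Gowdy symmetry \cite{BMO23} and with $U(1)$ symmetry \cite{Mar26}. Fluids that are tilted everywhere avoid the instability \cite{FMO24,MO23,Oli21}. The endpoint $\sigma=1$ is treated in \cite{Fou22}, and global plane-symmetric solutions with dust or a stiff fluid are studied in \cite{LT11,Tch08}.

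The closest earlier result is due to Oliynyk \cite{Oli24} and concerns $\gamma=0$. Using Fuchsian energy estimates, he showed that small $H^k$ perturbations of \eqref{FLRW}, $k\ge2$, exist globally if $\frac13<\sigma<\frac{k+1}{3k}$. He also showed that $\partial_x\rho/\rho$ blows up for certain open sets of data if $k\ge3$. At best, this gives global existence for $\sigma<\frac12$ and blow-up for $\sigma<\frac49$. Coupling to gravity is posed there as an open problem.

In this article we establish the following for every $\sigma\in(\frac13,1)$ and every $k\ge2$.
\begin{enumerate}[(A)]
\item For $\gamma=0$ and $\gamma=1$, all plane-symmetric data that is $H^k$-close to FLRW data generates a future global, causally geodesically complete solution. For $\gamma=1$, an open and dense subset of this data leads to
\[
\sup_x\,\lim_{t\searrow0}\frac{\partial_x\rho}{\rho}=\infty\quad\text{and}\quad\inf_x\,\lim_{t\searrow0}\frac{\partial_x\rho}{\rho}=-\infty,
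\]
where $x$ ranges over an open set on which the limit exists. See Theorems \ref{thm-exist} and \ref{thm-generic}.
\item For $\gamma=0$, no smallness is needed. With $v=\tanh\theta$, the solution is global whenever its data satisfies
\begin{equation}\label{large}
1+\partial_xv>\Bigl|\frac{\sqrt\sigma}{1+\sigma}(1-v^2)\frac{\partial_x\rho}{\rho}-\frac{2\sigma-1}{\sqrt\sigma}\,v\Bigr|.
\end{equation}
Under an additional explicit upper bound on the derivatives, blow-up follows from a sign condition on two conserved integrals. See Theorems \ref{thm-large} and \ref{thm-criterion}.
\item For $\gamma=0$ and open cones of small data, the gradient near a rarefactive zero of the velocity grows precisely like $t^{1-3\sigma}$ if $\sigma<\frac23$, and precisely like $t^{-1}$ if $\sigma\ge\frac23$. See Theorem \ref{thm-rate} and Proposition \ref{prop-cones}.
\end{enumerate}

The difficulty for large $\sigma$ can be read off from the linearised equations. Their solutions have $\partial_x\theta\sim t^{1-3\sigma}$, while the sound horizon has coordinate size comparable to $t$. For $\sigma>\frac23$, the velocity therefore varies by an amount of order one across the horizon at some finite time, however small the data. The problem is then fully nonlinear and one might expect shocks. We rule them out by comparing with an exact collapsing flow, a time-reversed analogue of Bjorken's flow \cite{Bjo83}, whose fluid lines focus exactly at $t=0$. A solution that starts out less compressed than this flow, at each value of the velocity, remains so.

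Following the derivatives of Riemann invariants along characteristics goes back to Lax \cite{Lax64}, and was used in \cite{OO26} to prove shock formation on decelerating FLRW spacetimes. Invariant regions for such derivatives are a known tool in gas dynamics; see \cite{CEHS24} and the references there. The new ingredients here are the velocity-dependent barrier of Lemma \ref{lem-milne}, a cancellation that lets it survive the gravitational coupling, and a blow-up argument based on monotonicity and conservation laws.

\subsection{Future directions}
Our arguments are one-dimensional, and we prove nothing about perturbations that break plane symmetry. We do not know whether \eqref{large} is optimal, and the rates in (C) are established only for test fluids. We also do not address the question, raised in \cite{Oli24} and studied numerically in \cite{Mar26}, of which higher Sobolev norms stay bounded.

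\subsection{Overview}
Section \ref{sec:prelim} fixes notation, and Section \ref{sec:eqs} brings the equations into diagonal form. Section \ref{sec:bounds} contains bounds on the gravitational field and the barrier construction. These give global existence and asymptotics in Section \ref{sec:exist}. Blow-up is proved in Section \ref{sec:blowup}, and its rate is determined in Section \ref{sec:rates}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Coordinates and parameters}
The circle $\Tbb$ has arbitrary period, and functions on it are lifted to $\Rbb$ when convenient. We use both $t$ and $s=-\ln t$, so that $\partial_s=-t\partial_t$ is future directed. Throughout, $\frac13<\sigma<1$ and
\[
c=\sqrt\sigma,\qquad \mu=3\sigma-1,\qquad m=\frac{\mu}{1-\sigma},\qquad \eta=\frac{2\sigma-1}{c}.
\]
Then $\frac12<c<1$, $0<\mu<2$, $|\eta|<1$ and $c+\eta=\mu/c$.

\subsection{Functions of the rapidity}
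We set $u=\sinh\theta$, $\Gamma=\cosh\theta$, $v=\tanh\theta$ and
\[
D_\pm=\Gamma\pm cu,\qquad D=D_+D_-=1+(1-\sigma)u^2,\qquad \lambda_\pm=\frac{v\pm c}{1\pm cv},\qquad f_\pm=\Gamma^2(1\mp\eta v).
\]
The $D_\pm$ are comparable to $\Gamma$, and the $f_\pm$ to $\Gamma^2$. A prime on a function of one variable denotes its derivative. We have $D_\pm'=\lambda_\pm D_\pm$ and
\begin{equation}\label{ids}
\lambda_\pm'=1-\lambda_\pm^2=\frac{1-\sigma}{D_\pm^2},\qquad \lambda_+-\lambda_-=\frac{2c}D,\qquad \lambda_++\lambda_-=\frac{2(1-\sigma)u\Gamma}{D}.
\end{equation}

\subsection{Symmetric hyperbolic systems}\label{sec:local}
We use the following facts from \cite{Kat75} and \cite[Thms.~2.1, 2.2]{Maj84}. For a quasilinear symmetric hyperbolic system on $\Tbb$ with smooth coefficients, data in $H^k(\Tbb)$, $k\in\Zbb_{\ge2}$, generates a unique maximal solution of class $C^0H^k\cap C^1H^{k-1}$. On compact time intervals, the solution depends continuously in $C^0H^k$ on the data. It can be continued as long as its $W^{1,\infty}$ norm stays bounded.

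\section{The plane-symmetric equations}\label{sec:eqs}

\subsection{A diagonal formulation}
Define $\omega$ and the Riemann invariants $r_\pm$ by
\begin{equation}\label{omega}
\rho=t^{\frac{2(1+\sigma)}{1-\sigma}}e^{\frac{1+\sigma}{c}\omega},\qquad r_\pm=\theta\pm\omega.
\end{equation}
In particular, $\partial_x\rho/\rho=\frac{1+\sigma}c\partial_x\omega$. We also set
\[
X=\frac t{hb}\partial_x,\qquad L_\pm=\partial_s+\lambda_\pm X,
\]
and call the integral curves of $L_\pm$ the \emph{$\pm$-characteristics}. The energy density, momentum density and longitudinal pressure in the normal frame are
\[
E=\rho(\Gamma^2+\sigma u^2),\qquad j=(1+\sigma)\rho u\Gamma,\qquad P=\rho(u^2+\sigma\Gamma^2).
\]
With the abbreviations
\[
q_1=\frac{3(1-h^2)+\gamma E}{2h^2},\qquad q_2=\frac{\gamma j}{2h^2},\qquad q_3=2q_1-\frac{\gamma(E+P)}{2h^2},
\]
the $tt$, $xx$ and $tx$ components of the Einstein equations (cf.\ \cite{TR03}) are
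\begin{gather}
\partial_s\ln b=q_1,\qquad \partial_s(h^2)=3(1-h^2)-\gamma P,\label{ein}\\
X(h^2)=\gamma j.\label{con}
\end{gather}
They give $X\ln h=q_2$, $\partial_s\ln(hb)=q_3$ and $[\partial_s,X]=-(1+q_3)X$.

The Euler equations state that the vector field $\rho^{1/(1+\sigma)}\vt$ is divergence free and, in our symmetry class, that the one-form $\rho^{\sigma/(1+\sigma)}\vt^\flat$ is closed. That is,
\begin{equation}\label{laws}
\begin{aligned}
\partial_s\bigl(b\,t^me^{\omega/c}\Gamma\bigr)+t\partial_x\bigl(h^{-1}t^me^{\omega/c}u\bigr)&=0,\\
\partial_s\bigl(b\,t^me^{c\omega}u\bigr)+t\partial_x\bigl(h^{-1}t^me^{c\omega}\Gamma\bigr)&=0.
\end{aligned}
\end{equation}
Expanding these, we find
\begin{align*}
\Gamma(c^{-1}\partial_s\omega-m+q_1)+u\partial_s\theta+u(c^{-1}X\omega-q_2)+\Gamma X\theta&=0,\\
u(c\,\partial_s\omega-m+q_1)+\Gamma\partial_s\theta+\Gamma(cX\omega-q_2)+uX\theta&=0.
\end{align*}
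Adding $\pm c$ times the first equation to the second and dividing by $D_\pm$ yields
\begin{equation}\label{eul}
L_\pm r_\pm=(m-q_1)\lambda_\pm+q_2.
\end{equation}
All of the equations are invariant under the \emph{reflection} $(x,\theta)\mapsto(-x,-\theta)$, which exchanges the two families of characteristics.

By \emph{$H^k$ initial data} we mean functions $(\theta_0,\omega_0,h_0,b_0)\in H^k(\Tbb,\Rbb^4)$ at $t=1$ that satisfy $h_0,b_0>0$ and \eqref{con}, with $h_0=b_0=1$ if $\gamma=0$. The system \eqref{ein}, \eqref{eul} is diagonal in $(r_+,r_-,\ln h,\ln b)$. By Section \ref{sec:local}, it has a maximal solution on some interval $(t_*,1]$.

To see that this solution satisfies \eqref{EE}, note that at fixed $t$
\begin{equation}\label{table}
\frac{\partial E}{\partial r_\pm}=\pm\frac{1+\sigma}{2c}\rho D_\pm^2,\qquad
\frac{\partial j}{\partial r_\pm}=\lambda_\pm\frac{\partial E}{\partial r_\pm},\qquad
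\frac{\partial P}{\partial r_\pm}=\lambda_\pm\frac{\partial j}{\partial r_\pm}.
\end{equation}
Since $\partial_\theta P=2j$ and $\partial_\theta j=E+P$, it follows from \eqref{eul} that
\begin{equation}\label{mom}
\partial_sj+XP=-(4+2q_1)j+(E+P)q_2.
\end{equation}
Together with \eqref{ein}, this gives
\[
\partial_s\bigl(X(h^2)-\gamma j\bigr)=-(4+q_3)\bigl(X(h^2)-\gamma j\bigr).
\]
Thus \eqref{con} propagates and \eqref{laws} holds. The remaining Einstein equation, the $yy$ component, then follows from the contracted Bianchi identity for smooth data, and by approximation in general.

\subsection{Equations for the derivatives}
Let $A_\pm=Xr_\pm$. From \eqref{ids} and \eqref{eul}, we obtain
\begin{align}
L_\pm\theta&=\frac{\mu u\Gamma\pm cA_\mp}{D}+F=m\lambda_\pm\mp\frac{c(m-A_\mp)}D+F,\label{Ltheta}\\
L_\pm\omega&=\frac{c(m-q_1-A_\mp)}{D},\label{Lomega}
\end{align}
where $F=q_2-(1-\sigma)q_1u\Gamma/D$. Applying $X$ to \eqref{eul} gives
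\[
L_\pm A_\pm=-(1+q_3)A_\pm+\tfrac12\lambda_\pm'(m-q_1-A_\pm)(A_++A_-)+Xq_2-\lambda_\pm Xq_1.
\]
The last two terms contain derivatives of the fluid only through $Xj-\lambda_\pm XE$. By \eqref{ids} and \eqref{table}, this combination enjoys the cancellation
\begin{equation}\label{null}
Xj-\lambda_\pm XE=(1+\sigma)\rho\frac{D_\mp}{D_\pm}A_\mp,
\end{equation}
in which the coefficient has size $\rho$ rather than $\rho\Gamma^2$. We conclude that
\begin{equation}\label{LA}
L_\pm A_\pm=-A_\pm+\tfrac12\lambda_\pm'(m-A_\pm)(A_++A_-)+R_\pm,
\end{equation}
where
\[
R_\pm=-q_3A_\pm-\tfrac12q_1\lambda_\pm'(A_++A_-)+\frac{\gamma(1+\sigma)\rho D_\mp}{2h^2D_\pm}A_\mp+q_2\Bigl(\frac{3+\gamma E}{h^2}\lambda_\pm-2q_2\Bigr).
\]
If $\gamma=0$, then $F=R_\pm=0$. For $k=2$, equation \eqref{LA} holds at first almost everywhere. Since $A_\pm$ and the right hand side are continuous and the speeds are $C^1$, it holds classically along every $\pm$-characteristic.

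\section{Gravitational bounds and barriers}\label{sec:bounds}

We measure the strength of the gravitational coupling by
\[
\varepsilon=\|h_0^2-1\|_{L^\infty}+\gamma\bigl\|\rho|_{t=1}\,e^{\frac{1+\sigma}c|\theta_0|}\bigr\|_{L^\infty},
\]
which vanishes if $\gamma=0$. In this section, constants $C$ depend only on $\sigma$.

\begin{lem}\label{lem-grav}
There is an $\varepsilon_1(\sigma)>0$ such that, if $\varepsilon\le\varepsilon_1$, then on $(t_*,1]\times\Tbb$
\begin{gather}
|h^2-1|+\gamma\rho\Gamma^2+|q_1|+|q_2|+|q_3|+|F|\le C\varepsilon t^3,\label{grav}\\
|r_\pm|\le\|r_\pm|_{t=1}\|_{L^\infty}+ms+1,\label{rbnd}\\
|R_\pm|\le C\varepsilon t^3\bigl(1+|A_\pm|+\Gamma^{-2}|A_\mp|\bigr).\label{Rbnd}
\end{gather}
\end{lem}
\begin{proof}
Suppose that $|q_1|+|q_2|\le t$ and $h^2\ge\frac12$ on $[t_1,1]\times\Tbb$. Then $|L_\pm r_\pm|\le m+t$, which gives \eqref{rbnd} and
\[
\omega+|\theta|=\max\{r_+,-r_-\}\le\max_{\Tbb}(\omega_0+|\theta_0|)+ms+1.
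\]
As $\Gamma^2\le e^{2|\theta|}\le e^{(1+\sigma)|\theta|/c}$, we deduce from \eqref{omega} that $\gamma\rho\Gamma^2\le C\varepsilon t^\beta$, where
\[
\beta=\frac{2(1+\sigma)}{1-\sigma}-\frac{(1+\sigma)m}{c}=3+\frac{1-2c^2+3c^3}{c(1+c)}>3.
\]
Now $E,|j|,P\le2\rho\Gamma^2$ and $\partial_s\bigl(t^{-3}(h^2-1)\bigr)=-\gamma t^{-3}P$. Hence $|h^2-1|\le C\varepsilon t^3$, and \eqref{grav} follows on $[t_1,1]$. For small $\varepsilon_1$, the assumed bounds hold strictly at $t=1$ and are strictly improved by \eqref{grav}, so they hold on $(t_*,1]$. Finally, \eqref{Rbnd} follows from \eqref{grav} and $\lambda'_\pm\le C\Gamma^{-2}$.
\end{proof}

We assume $\varepsilon\le\varepsilon_1$ in the rest of this section. Then $h$ and $b$ are bounded above and away from zero, and characteristics satisfy $|dx/dt|\le V:=\sup(hb)^{-1}<\infty$. A \emph{trapezoid} is a set
\[
\Tc=\{(t,x)\,:\,t\in I,\ x_1-Vt\le x\le x_2+Vt\},
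\]
where $I\subset(t_*,1]$ is an interval with largest element $t_0$. Its \emph{base} is the slice $t=t_0$. A characteristic followed to the past from a point of $\Tc$ stays in $\Tc$ until it reaches the base. By periodicity, slabs $I\times\Tbb$ are a special case.

Given $C^1$ functions $H_\pm(s,\theta)$, define
\begin{align*}
B_\pm&=\tfrac12\lambda_\pm'(m-H_\pm)\mp\frac{c\,\partial_\theta H_\pm}{D},\\
S_\pm&=-\partial_sH_\pm-H_\pm+\tfrac12\lambda_\pm'(m-H_\pm)(H_++H_-)-\frac{(\mu u\Gamma\pm cH_\mp)\,\partial_\theta H_\pm}{D}.
\end{align*}
All our choices will satisfy $H_-(s,\theta)=H_+(s,-\theta)$. The pairs $B_\pm$ and $S_\pm$ then have the same symmetry, so only the upper sign needs to be checked.

\begin{lem}\label{lem-comp}
Suppose that $B_\pm\ge0$ in a trapezoid $\Tc$, that $A_\pm>H_\pm$ on its base, and that
\begin{equation}\label{touch}
S_\pm+R_\pm-F\partial_\theta H_\pm>0\quad\text{at every point of $\Tc$ where $A_\pm=H_\pm$.}
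\end{equation}
Then $A_\pm>H_\pm$ in $\Tc$. The same holds with all strict inequalities reversed.
\end{lem}
\begin{proof}
By \eqref{Ltheta} and \eqref{LA}, wherever $A_\pm=H_\pm$ we have
\[
L_\pm(A_\pm-H_\pm)=B_\pm(A_\mp-H_\mp)+S_\pm+R_\pm-F\partial_\theta H_\pm.
\]
At the first time that one of the two inequalities fails, and at a point where it fails, the right hand side is positive. The left hand side is non-positive there, because $A_\pm-H_\pm$ is positive along the past characteristic. This is a contradiction. The reversed case is identical.
\end{proof}

Our main barrier comes from the following solution of the equations with $\gamma=0$, which is defined for $|x|<t$:
\begin{equation}\label{milne}
v=-\frac xt,\qquad \rho=\Bigl(t\,(t^2-x^2)^{\sigma-\frac12}\Bigr)^{\frac{1+\sigma}\sigma}.
\end{equation}
For this flow, $A_\pm=-f_\pm(\theta)$. We only need the algebraic identities that this suggests.

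\begin{lem}\label{lem-milne}
Let $H_\pm=-\kappa(s)f_\pm(\theta)$ with $0\le\kappa\le1$. Then
\begin{align}
B_\pm&=\kappa\,\frac{(1-\sigma)(2c\pm v)}{2c(1\mp cv)}+(1-\kappa)\frac{\mu}{2D_\pm^2}>0,\label{Bm}\\
S_\pm&=\bigl(\kappa'+\kappa(1-\kappa)\Phi_\pm(\theta)\bigr)f_\pm,\label{Sm}
\end{align}
where $\Phi_\pm>-2$ on $\Rbb$ and $\Phi_\pm\to1+2m$ as $|\theta|\to\infty$.
\end{lem}
\begin{proof}
Using $c\eta=2\sigma-1$ and $c+\eta=\mu/c$, we have
\begin{gather*}
f_+'=\Gamma^2\bigl(2v-\eta(1+v^2)\bigr),\qquad \mu u\Gamma-cf_-=-c\Gamma^2(1-cv),\\
\mu+(1-\sigma)f_+=\Gamma^2(1+cv)\bigl(2\sigma-\mu v/c\bigr).
\end{gather*}
The function $B_+$ is affine in $\kappa$ and equals $\mu/(2D_+^2)$ at $\kappa=0$. At $\kappa=1$, it equals
\[
\frac{(2\sigma-\mu v/c)(1-cv)+2c\bigl(2v-\eta(1+v^2)\bigr)}{2(1-\sigma v^2)}=\frac{(1-\sigma)(2c+v)(1+cv)}{2c(1-\sigma v^2)}.
\]
Since $2c>1$, this proves \eqref{Bm}.

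Next, as $f_++f_-=2\Gamma^2$,
\[
S_+-\kappa'f_+=\kappa f_+-\kappa\lambda_+'\Gamma^2(m+\kappa f_+)+\frac{\kappa f_+'(\mu u\Gamma-c\kappa f_-)}D.
\]
This quadratic polynomial in $\kappa$ vanishes at $\kappa=0$. At $\kappa=1$, it equals
\[
\frac{\Gamma^2}{1+cv}\Bigl[(1-\eta v)(1+cv)-\Bigl(2\sigma-\frac{\mu v}c\Bigr)-c\bigl(2v-\eta(1+v^2)\bigr)\Bigr]=0.
\]
Hence \eqref{Sm} holds with $\Phi_+f_+=f_+-\mu\Gamma^2/D_+^2+\mu u\Gamma f_+'/D$.

To bound $\Phi_+$, set $\xi=(1-\sigma)v(1+2cv)/c$. Expanding both sides shows that
\begin{align*}
(1-\eta v)(1+cv)&=1-v^2+\xi,\\
v\bigl(2v-\eta(1+v^2)\bigr)(1+cv)-(1-v^2)(1-cv)&=2\xi-(1-v^2)(1-v^2+\xi),
\end{align*}
and therefore
\[
\Phi_+=1-\frac{\mu(1-v^2)}{1-\sigma v^2}+\frac{2\mu\xi}{(1-\eta v)(1+cv)(1-\sigma v^2)}.
\]
Letting $v\to\pm1$ gives the limit $1+2m$. The first two terms sum to at least $1-\mu>-1$. The last term is negative only for $-\frac1{2c}<v<0$. There we have
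\[
\xi\ge-\frac{1-\sigma}{8\sigma},\qquad 1-\eta v\ge\frac12,\qquad 1+cv\ge\frac12,\qquad 1-\sigma v^2\ge\frac34.
\]
So the last term is at least $-\frac43\mu(1-\sigma)/\sigma\ge-\frac43(4-2\sqrt3)>-1$.
\end{proof}

\section{Existence and asymptotics}\label{sec:exist}

Let $d_\sigma=\frac12\min\{1,m\}$. For $0<d\le d_\sigma$, we call initial data \emph{$d$-admissible} if
\begin{equation}\label{adm}
-(1-d)f_\pm<A_\pm<m-d\quad\text{at $t=1$.}
\end{equation}
This condition is open in $C^1$, and it holds whenever $\theta_0$ and $\omega_0$ are constant. For a global solution, let $\Omega_\pm$ be the set of points of $\Tbb$ that have a neighbourhood on which $\pm\theta(t,\cdot)\to\infty$ uniformly as $t\searrow0$. These two sets are open and disjoint.

\begin{thm}\label{thm-exist}
Suppose $k\in\Zbb_{\ge2}$, $\frac13<\sigma<1$, $\gamma\in\{0,1\}$ and $0<d\le d_\sigma$. Then there is an $\varepsilon_0(\sigma,d)>0$ such that $d$-admissible $H^k$ initial data with $\varepsilon\le\varepsilon_0$ generates a unique solution
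\[
(\theta,\omega,h,b)\in C^0\bigl((0,1],H^k(\Tbb,\Rbb^4)\bigr)\cap C^1\bigl((0,1],H^{k-1}(\Tbb,\Rbb^4)\bigr).
\]
It satisfies \eqref{grav} and $-f_\pm<A_\pm<m-d$, and it has the following properties.
\begin{enumerate}[(a)]
\item As $t\searrow0$, $h\to1$ and $b$ converges uniformly to a positive function. The spacetime is future causally geodesically complete.
\item The set $\Omega_\pm$ is non-empty if and only if $\pm v>c$ somewhere in $(0,1]\times\Tbb$. There are functions $\theta_*,\omega_*\in C^1(\Omega_+\cup\Omega_-)$ such that $\theta\mp ms\to\theta_*$ and $\omega\to\omega_*$ in $C^1_{\mathrm{loc}}(\Omega_\pm)$. In particular, on $\Omega_\pm$,
\[
t^{-\frac{2(1+\sigma)}{1-\sigma}}\rho\to\rho_*:=e^{\frac{1+\sigma}c\omega_*},\qquad t^m(\Gamma,u)\to\tfrac12e^{\pm\theta_*}(1,\pm1),\qquad\frac{\partial_x\rho}\rho\to\frac{\rho_*'}{\rho_*}.
\]
\item If $\emptyset\ne\Omega_+\ne\Tbb$, then $\rho_*\to\infty$ at the left end of each component of $\Omega_+$, and $\inf_{\Omega_+}\rho_*'/\rho_*=-\infty$. If $\emptyset\ne\Omega_-\ne\Tbb$, then $\rho_*\to\infty$ at the right end of each component of $\Omega_-$, and $\sup_{\Omega_-}\rho_*'/\rho_*=\infty$.
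\end{enumerate}
\end{thm}

\begin{proof}
We take $\varepsilon_0\le\varepsilon_1$, and reduce it finitely many times in terms of $\sigma$ and $d$.

\step{Existence} Let $\kappa=1-dt^{5/2}$. We claim that
\begin{equation}\label{region}
-\kappa f_\pm<A_\pm<m-d\quad\text{on $(t_*,1]\times\Tbb$.}
\end{equation}
If not, let $t_1$ be the first time at which \eqref{region} fails. On $[t_1,1]$ we have $\Gamma^{-2}|A_\mp|\le C$, so \eqref{Rbnd} becomes
\begin{equation}\label{Rbnd2}
|R_\pm|\le C\varepsilon t^3(1+|A_\pm|),\qquad C=C(\sigma).
\end{equation}
For $H_\pm=-\kappa f_\pm$, Lemma \ref{lem-milne} gives $B_\pm>0$ and
\[
S_\pm\ge\bigl(\tfrac52-2\bigr)(1-\kappa)f_\pm=\tfrac12dt^{5/2}f_\pm.
\]
On the other hand, $|R_\pm|+|F\partial_\theta H_\pm|\le C\varepsilon t^3f_\pm$ wherever $A_\pm=H_\pm$. So \eqref{touch} holds for small $\varepsilon_0$.

For $H_\pm=m-d$, we have $B_\pm=\frac12d\lambda_\pm'>0$ and
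\[
S_\pm=-(m-d)(1-d\lambda_\pm')\le-\tfrac14m,
\]
while $|R_\pm|\le C\varepsilon$ wherever $A_\pm=H_\pm$. So the reverse of \eqref{touch} holds for small $\varepsilon_0$. Lemma \ref{lem-comp} now shows that \eqref{region} holds at $t_1$, a contradiction.

Suppose that $t_*>0$. Then $r_\pm$, $\ln h$ and $\ln b$ are bounded by Lemma \ref{lem-grav}, $\partial_xr_\pm$ is bounded by \eqref{region}, and $\partial_xh$ is bounded by \eqref{con}. Consequently $\partial_s\partial_x\ln b=\partial_xq_1$ is bounded, and so is $\partial_x\ln b$. This contradicts the continuation principle, and hence $t_*=0$.

\step{Completeness} The convergence of $h$ and $b$ follows from \eqref{grav}. Let $p^0,\dots,p^3$ be the components of the tangent of a future directed causal geodesic in the orthonormal frame $h\partial_s$, $hX$, $t\partial_y$, $t\partial_z$, and let $\tau$ be the affine parameter. Then $ds/d\tau=hp^0$ and
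\[
\frac{dp^0}{d\tau}=-h\bigl((1+q_1)(p^1)^2+(p^2)^2+(p^3)^2\bigr)+hq_2p^0p^1\le h|q_2|(p^0)^2.
\]
As $q_2$ is integrable in $s$, the component $p^0$ stays bounded. The slices are compact, so $s\to\infty$ along the maximally extended geodesic, and thus $\tau\to\infty$. This proves (a).

\step{Escape along characteristics} By reflection, it is enough to prove (b) and (c) for $\Omega_+$. From here on, constants $C$ may depend on the solution.

The function $m\lambda_-+cd/D$ is positive for $v\ge c$ and tends to $m$ as $\theta\to\infty$. So there are $\theta_1>0$ and $g>0$, depending only on $\sigma$ and $d$, such that $\tanh\theta_1<c$ and
\[
m\lambda_-+cd/D\ge2g\quad\text{for $\theta\ge\theta_1$.}
\]
We reduce $\varepsilon_0$ so that $|F|\le g$ and $|q_1|\le d/2$. Then \eqref{Ltheta}, \eqref{Lomega} and \eqref{region} imply that
\begin{equation}\label{mono}
L_\pm\omega\ge\frac{cd}{2D}>0\quad\text{everywhere},\qquad L_-\theta\ge g\quad\text{where $\theta\ge\theta_1$.}
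\end{equation}
Thus, if $\theta\ge\theta_1$ at time $s_0$ on a $-$-characteristic, then along this curve
\begin{equation}\label{escape}
\theta\ge\theta_1+g(s-s_0)\quad\text{and}\quad\theta\ge m(s-s_0)-C\qquad\text{for $s\ge s_0$.}
\end{equation}
The second bound follows from the first, since $L_-\theta\ge m-Ce^{-2\theta}-Ct^3$.

Every characteristic has an endpoint at $t=0$, because $|dx/dt|\le V$. We record two facts.
\begin{enumerate}[(i)]
\item Suppose that $\theta\ge\theta_1$ on $\{t_0\}\times[y_1,y_2]$, and that the $-$-characteristics through the ends of this segment have endpoints $x_1$ and $x_2$. Then $(x_1,x_2)\subset\Omega_+$.
\item Suppose that $\theta\ge\theta_1$ somewhere on a $-$-characteristic $x=\chi(t)$. Then $\theta>\theta_1$ on a segment $\{t_0\}\times[y_1,\chi(t_0)]$ such that the $-$-characteristic through $(t_0,y_1)$ ends strictly to the left of $\chi(0)$.
\end{enumerate}
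Fact (i) follows from \eqref{escape}, because a compact subinterval of $(x_1,x_2)$ lies between the two characteristics for small $t$. For (ii), note that $X\theta<m$, so $\partial_x\theta\le C/t$, while $\theta\to\infty$ along $\chi$. We may therefore take $t_0$ small and $y_1=\chi(t_0)-3Vt_0$.

Together, (i) and (ii) show that
\begin{equation}\label{empty}
\Omega_+=\emptyset\quad\Longleftrightarrow\quad\theta<\theta_1\text{ on }(0,1]\times\Tbb.
\end{equation}
Since $\tanh\theta_1<c$, this gives the first assertion in (b).

\step{Convergence on $\Omega_+$} Fix $x_*\in\Omega_+$. For small $\varrho$ and $t_0$, we have $\theta\ge\theta_1$ and $\Phi_\pm(\theta)\ge1+m$ on the trapezoid
\[
\Tc=\{0<t\le t_0,\ |x-x_*|\le\varrho+Vt\}.
\]
By \eqref{escape}, $\theta\ge ms-C$ on $\Tc$, and so $\Gamma^{-2}\le Ct^{2m}$.

Now let $\kappa$ solve $\kappa'=-\kappa(1-\kappa)$ with $\kappa=1-dt_0^{5/2}$ at $t=t_0$. Then $Y=\kappa/(1-\kappa)$ equals $Y_0t/t_0$, where $1\le Y_0\le(dt_0^{5/2})^{-1}$. Hence $\kappa\le Ct$ and
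\[
\kappa(1-\kappa)\ge\tfrac14\min\{Y,Y^{-1}\}\ge\tfrac14dt^{5/2}.
\]
For $H_\pm=-\kappa f_\pm$, we obtain $S_\pm\ge\frac14mdt^{5/2}f_\pm$ on $\Tc$. By \eqref{grav} and \eqref{Rbnd2}, this dominates the other terms in \eqref{touch} if $t_0$ is small. On the base, $A_\pm>H_\pm$ by \eqref{region}. Lemma \ref{lem-comp} therefore gives $|A_\pm|\le m+Ct\Gamma^2$ on $\Tc$.

Set $\alpha_\pm=A_\pm/t=(hb)^{-1}\partial_xr_\pm$ and $\nu=\min\{1,2m\}$. Then $|\lambda_\pm'(m-A_\pm)|\le Ct^\nu$ on $\Tc$, and \eqref{LA} yields
\[
|L_\pm\alpha_\pm|=\bigl|\tfrac12\lambda_\pm'(m-A_\pm)(\alpha_++\alpha_-)+t^{-1}R_\pm\bigr|\le Ct^\nu(1+|\alpha_+|+|\alpha_-|).
\]
By Gr\"onwall's inequality, the $\alpha_\pm$ are bounded on $\Tc$, and hence $|L_\pm\alpha_\pm|\le Ct^\nu$. It follows from \eqref{eul} that $\partial_sr_\pm=m+O(t^\nu)$. Thus $r_\pm-ms$ converges uniformly on $[x_*-\varrho,x_*+\varrho]$.

On $\Tc$ we also have $\partial_xh=O(t^2)$ and $\partial_s\partial_x\ln b=\partial_xq_1=O(t^2)$. So the characteristic flows are uniformly Lipschitz in $x$. For $t\le t_1\le t_0$, following characteristics back to time $t_1$ gives
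\[
|\alpha_\pm(t,x)-\alpha_\pm(t,x')|\le\sup_{|y-y'|\le C|x-x'|}|\alpha_\pm(t_1,y)-\alpha_\pm(t_1,y')|+Ct_1^\nu.
\]
The functions $\partial_xr_\pm(t,\cdot)$ are therefore bounded and equicontinuous as $t\searrow0$. By the Arzel\`a-Ascoli theorem, the convergence of $r_\pm-ms$ takes place in $C^1$. This proves (b).

\step{Blow-up at the boundary} Let $(x_0,x_1)$ be a component of $\Omega_+\ne\Tbb$, lifted to $\Rbb$. Let $\chi_y$ be the $-$-characteristic through $(1,y)$. The endpoint map $y\mapsto\chi_y(0)$ is continuous and non-decreasing, and it moves points by at most $V$. So it is onto, and there is a largest $y_0$ with $\chi_{y_0}(0)=x_0$.

We claim that $\theta<\theta_1$ along $\chi_{y_0}$. Otherwise, (ii) provides a segment on which $\theta>\theta_1$, and by continuity this segment extends to $\chi_y(t_0)$ for some $y>y_0$. Since $\chi_y(0)>x_0$, fact (i) would give $x_0\in\Omega_+$, which is false.

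For $x\in(x_0,x_1)$, choose $y(x)$ with $\chi_{y(x)}(0)=x$. Then $y(x)\to y_0$ as $x\searrow x_0$. Along $\chi_{y(x)}$ we have $\theta\to\infty$, so for $x$ near $x_0$ there is a first time $s(x)$ at which $\theta=\theta_1$. By the claim and continuity, $s(x)\to\infty$ as $x\searrow x_0$.

Up to the time $s(x)$, equation \eqref{eul} gives $L_-r_-\le m\lambda_-(\theta_1)+Ct^3$, and $\lambda_-(\theta_1)<0$. At that time, $\omega=\theta_1-r_-$. Afterwards $\omega$ increases along the characteristic, by \eqref{mono}. Therefore
\[
\omega_*(x)\ge m|\lambda_-(\theta_1)|\,s(x)-C\longrightarrow\infty\quad\text{as $x\searrow x_0$.}
\]
By the mean value theorem, $\omega_*'$ is unbounded below near $x_0$. This proves (c).
\end{proof}

For a test fluid, the condition $\varepsilon\le\varepsilon_0$ is vacuous. The upper bound in \eqref{adm} is then not needed for existence either.

\begin{thm}\label{thm-large}
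Suppose $k\in\Zbb_{\ge2}$, $\frac13<\sigma<1$ and $\gamma=0$. Then all $H^k$ initial data satisfying \eqref{large} generates a unique $H^k$ solution on $(0,1]\times\Tbb$.
\end{thm}
\begin{proof}
After multiplication by $\Gamma^2$, condition \eqref{large} reads $A_\pm>-f_\pm$. So $A_\pm>-(1-d)f_\pm$ initially for some $d\in(0,1)$. Since $F=R_\pm=0$, the barrier $-(1-dt^{5/2})f_\pm$ used above gives $A_\pm>-f_\pm$ on $(t_*,1]$. In particular, $\frac12(A_++A_-)>-\Gamma^2$. Wherever $A_\pm\ge m$, equation \eqref{LA} then implies that
\[
L_\pm A_\pm\le\lambda_\pm'\Gamma^2(A_\pm-m)\le\frac{1+c}{1-c}(A_\pm-m).
\]
Together with \eqref{rbnd}, this bounds the solution in $W^{1,\infty}$ on bounded intervals of $s$. Hence $t_*=0$.
\end{proof}

\section{Blow-up of the fractional density gradient}\label{sec:blowup}

If both $\Omega_+$ and $\Omega_-$ are non-empty, then neither is all of $\Tbb$, and Theorem \ref{thm-exist} gives
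\begin{equation}\label{blowup}
\sup_{x\in\Omega_-}\lim_{t\searrow0}\frac{\partial_x\rho}\rho=\infty,\qquad
\inf_{x\in\Omega_+}\lim_{t\searrow0}\frac{\partial_x\rho}\rho=-\infty,\qquad
\sup_{x\in\Omega_\pm}\lim_{t\searrow0}t^{-\frac{2(1+\sigma)}{1-\sigma}}\rho=\infty.
\end{equation}
We detect this situation from the initial data by means of the integrals
\[
\Mc=\int_\Tbb b\,t^me^{\omega/c}\Gamma\,dx,\qquad
\Ic=\int_\Tbb b\,t^me^{c\omega}u\,dx,\qquad
\Jc=\int_\Tbb b\,t^{2m}e^{\frac{1+\sigma}c\omega}u\Gamma\,dx.
\]
The particle number $\Mc$ and the circulation $\Ic$ are conserved by \eqref{laws}. The momentum $\Jc$ equals $(1+\sigma)^{-1}t^{-4}\int_\Tbb bj\,dx$, and it is conserved by \eqref{mom} if $\gamma=0$. If $\gamma=1$, then \eqref{con} reads $2t\partial_xh=bj$, and so
\begin{equation}\label{Jzero}
\Jc=0\quad\text{at all times.}
\end{equation}

\begin{thm}\label{thm-criterion}
Suppose that the hypotheses of Theorem \ref{thm-exist} hold, that $\Ic\Jc\le0$, and that $(\Ic,\Jc)\ne(0,0)$. Then $\Omega_+$ and $\Omega_-$ are both non-empty, and \eqref{blowup} holds.
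\end{thm}
\begin{proof}
Suppose that $\Omega_-=\emptyset$. By the reflection of \eqref{empty}, $\theta>-\theta_1$ everywhere. On the set where $\theta<0$, it follows from \eqref{rbnd} that $\omega=r_+-\theta\le ms+C$, and hence
\[
t^me^{c\omega}|u|\le Ct^{m(1-c)}.
\]
The integrand of $\Jc$ is the product of $t^me^{c\omega}u$ and the integrand of $\Mc$. So the contributions of this set to $\Ic$ and $\Jc$ are bounded by $C(1+\Mc)t^{m(1-c)}$, which tends to zero. Thus $\Ic\ge0$ and $\Jc\ge0$.

If $\Omega_+\ne\emptyset$, then by Theorem \ref{thm-exist}.(a),(b) both integrands converge uniformly to positive functions on some interval. This gives $\Ic>0$ and $\Jc>0$, contrary to our assumption. If $\Omega_+=\emptyset$, then the reflected argument gives $\Ic\le0$ and $\Jc\le0$. So $\Ic=\Jc=0$, again a contradiction. Hence $\Omega_-\ne\emptyset$, and by reflection $\Omega_+\ne\emptyset$.
\end{proof}

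We can now prove Rendall's conjecture in plane symmetry.

\begin{thm}\label{thm-generic}
Suppose $k\in\Zbb_{\ge2}$, $\frac13<\sigma<1$, $\gamma\in\{0,1\}$ and $\rho_c>0$. Then the data of the FLRW solution \eqref{FLRW} has an open neighbourhood $\Uc$ in the set of $H^k$ initial data with the following properties.
\begin{enumerate}[(a)]
\item Each element of $\Uc$ generates a unique $H^k$ solution of \eqref{EE} on $(0,1]\times\Tbb^3$, and this solution has the properties (a)--(c) of Theorem \ref{thm-exist}.
\item Let $\Uc_0=\Uc\cap\{\Jc=0\}$, so that $\Uc_0=\Uc$ if $\gamma=1$. Then $\Uc_0\cap\{\Ic\ne0\}$ is open and dense in $\Uc_0$, and each of its elements leads to the blow-up \eqref{blowup}.
\end{enumerate}
\end{thm}
\begin{proof}
The FLRW solution has $A_\pm=0$ and $|h^2-1|+\gamma\rho=\frac43\gamma\rho_ct^{3(1+\sigma)}$. Choose $t_1$ so that this quantity is less than $\varepsilon_0(\sigma,d_\sigma)$ at $t=t_1$. By continuous dependence, all nearby data generates a solution on $[t_1,1]$ that satisfies \eqref{adm} with $d=d_\sigma$, and $\varepsilon<\varepsilon_0$, at time $t_1$.

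The rescaling $(t,y,z,b)\mapsto t_1^{-1}(t,y,z,b)$ preserves the form \eqref{ansatz} and moves this slice to $t=1$. It leaves $\rho$, $\theta$, $h$, $A_\pm$ and $\Ic$ unchanged, and multiplies $\Jc$ by a positive constant. So Theorems \ref{thm-exist} and \ref{thm-criterion} apply. In view of \eqref{Jzero}, it only remains to prove density.

Take data in $\Uc_0$. If $j\equiv0$, we replace $j$ by a small multiple of $b^{-1}\sin(nx)$, where $n>0$ is a frequency of $\Tbb$. We keep $\rho$ and $b$ fixed, and solve \eqref{con} for $h$. This is possible because $\int_\Tbb bj\,dx=0$. So we may assume that $j\not\equiv0$.

Now vary $\rho$ with $j$, $b$ and $h$ fixed. This preserves both \eqref{con} and $\Jc=0$. At $t=1$ the integrand of $\Ic$ is $b\rho^{\sigma/(1+\sigma)}u$. Since $\rho u\Gamma$ is fixed, wherever $j\ne0$ we have
\[
\frac{d\ln\bigl(\rho^{\sigma/(1+\sigma)}|u|\bigr)}{d\ln\rho}=\frac\sigma{1+\sigma}-\frac1{1+v^2}<0.
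\]
An arbitrarily small increase of $\rho$, supported in an interval where $j$ has one sign, therefore changes $\Ic$. This proves density.
\end{proof}

\begin{rem}
For $\gamma=0$, these results classify all admissible data outside the nowhere dense set $\{\Ic=\Jc=0\}$. Indeed, the proof of Theorem \ref{thm-criterion} shows that $\Omega_+\cup\Omega_-\ne\emptyset$ for such data. If $|v|\ge c$ on an entire time slice, then $\Omega_+$ or $\Omega_-$ equals $\Tbb$ by \eqref{escape}, and $\partial_x\rho/\rho$ stays bounded. Otherwise every slice contains a subsonic point, neither set equals $\Tbb$, and $\partial_x\rho/\rho$ is unbounded by Theorem \ref{thm-exist}.(c). For $\gamma=1$, the first alternative is excluded by \eqref{Jzero}.
\end{rem}

\section{Blow-up rates}\label{sec:rates}

In this section $\gamma=0$, so that $X=t\partial_x$, $V=1$ and $F=R_\pm=0$. We call $(t_0,x_0)$ a \emph{rarefactive zero} of a solution if
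\[
\theta(t_0,x_0)=0\quad\text{and}\quad\partial_x\theta>|\partial_x\omega|\ \text{ on }\{t_0\}\times[x_0-3t_0,x_0+3t_0].
\]

\begin{thm}\label{thm-rate}
Suppose that $k\in\Zbb_{\ge2}$, $\frac13<\sigma<1$, and that $d$-admissible $H^k$ initial data generates a solution with a rarefactive zero $(t_0,x_0)$. Then \eqref{blowup} holds, and there is a $C>0$ such that, for both signs and all small $t$,
\begin{equation}\label{rate}
C^{-1}t^{-\min\{3\sigma-1,\,1\}}\le\max_{|x-x_0|\le2t_0}\Bigl(\pm\frac{\partial_x\rho}\rho\Bigr)\le Ct^{-1}.
\end{equation}
If $\sigma\ge\frac23$, then $C$ depends only on $\sigma$ and $d$. If $\sigma<\frac23$ and $\|\theta_0\|_{C^1}+\|\partial_x\omega_0\|_{L^\infty}\le\delta$ with $\delta>0$ sufficiently small, then also
\begin{equation}\label{rate2}
\|\partial_x\rho/\rho\|_{L^\infty(\Tbb)}\le C(\sigma)\,\delta\,t^{1-3\sigma},\qquad0<t\le1.
\end{equation}
\end{thm}

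\begin{proof}
$\;$

\step{Two further barriers} Let $H_\pm=a(s)\Gamma^i/D_\pm$, where $i\in\{0,\sigma\}$ and $a\ne0$. Then $\partial_\theta H_+=(iv-\lambda_+)H_+$ and $\frac12(H_++H_-)=H_+\Gamma/D_-$. We find that $B_\pm=(\mu+O(|a|))/(2D_\pm^2)$, which is positive for $|a|\le a_1(\sigma)$. Using $1+u(u+c\Gamma)=\Gamma D_+$, we also find that
\begin{equation}\label{Sa}
\frac{S_\pm}{H_\pm}=-\frac{a'}a-1+\mu\frac{1-iv^2}{1-\sigma v^2}+a\,n_\pm(\theta),
\end{equation}
where $n_-(\theta)=n_+(-\theta)$ and
\[
n_+=\frac{\Gamma^i}{D}\Bigl(\frac{c(\lambda_+-iv)}{D_-}-\frac{(1-\sigma)\Gamma}{D_+^2}\Bigr).
\]
Note that $|n_\pm|\le C_1(\sigma)$ and $n_\pm(0)=2\sigma-1$.

\step{The bound \eqref{rate2}} Here $\mu<1$. Take $i=\sigma$, and let $a$ solve $a'=(\mu-1)a+2C_1a^2$ with $a(0)=C\delta$. For small $\delta$, we have $0<a\le2a(0)t^{1-\mu}\le a_1$. By \eqref{Sa}, $S_\pm/H_\pm<0$ for both $a$ and $-a$. Both forms of Lemma \ref{lem-comp} then apply and give $|A_\pm|<a\Gamma^\sigma/D_\pm\le C\delta t^{1-\mu}$. This implies \eqref{rate2}.

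\step{Persistence of rarefaction} Let $\Tc=\{0<t\le t_0,\ |x-x_0|\le2t_0+t\}$. On its base, $A_\pm>0$. Take $i=0$, and choose the value of $a$ at $t=t_0$ positive and so small that $A_\pm>H_\pm$ there.

If $\mu<1$, let $a'=(\mu-1)a-2C_1a^2$. Then $S_\pm>0$ by \eqref{Sa}, and $a\ge C^{-1}t^{1-\mu}$.

If $\mu\ge1$, then $n_\pm(0)\ge\frac13$, so $n_\pm\ge\frac14$ for $|v|\le v_0(\sigma)$. Fix $a_*\in(0,a_1]$ with $(C_1+1)a_*<\sigma v_0^2$, start with $a<a_*$, and let $a'=a^2(a_*-a)/(8a_*)$. Then $a\nearrow a_*$, and
\[
S_\pm/H_\pm\ge\sigma v^2+a\bigl(n_\pm-\tfrac18\bigr)>0.
\]

In both cases, Lemma \ref{lem-comp} gives $A_\pm>a/D_\pm$ on $\Tc$. Consequently,
\begin{equation}\label{rare}
|\partial_x\omega|<\partial_x\theta<\frac mt\quad\text{and}\quad\partial_xu\ge\frac{a\Gamma^2}{tD}\ge\frac at\qquad\text{on $\Tc$.}
\end{equation}
This proves the upper bound in \eqref{rate}.

By \eqref{Ltheta}, we have $L_-\theta<\mu u\Gamma/D<L_+\theta$ on $\Tc$. So the inequality $\theta\ge0$ persists along $+$-characteristics, while $\theta\le0$ and $\theta<0$ persist along $-$-characteristics. Applying this to the two characteristics from $(t_0,x_0)$, we see that $\theta(t,\cdot)$ has a zero $x(t)$ with $|x(t)-x_0|\le t_0$.

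Let $\theta_1$ and $g$ be as in \eqref{escape}, and set $\ell(t)=t\sinh(\theta_1)/a$, which tends to zero with $t$. By \eqref{rare}, for small $t$ the function $\theta(t,\cdot)$ takes both values $\pm\theta_1$ within distance $\ell(t)$ of $x(t)$. By \eqref{empty} and its reflection, both sets $\Omega_\pm$ are non-empty. Thus \eqref{blowup} holds.

\step{The lower bound} Fix $T>0$, let $t$ be small, and set $t'=e^Tt$. Let $\chi_1$ be the $-$-characteristic through $(t,x(t))$. Let $\chi_2$ be the $-$-characteristic through the point near $x(t')$ at which $\theta(t',\cdot)=\theta_1$. On $[t,t']$, both curves remain in $|x-x_0|\le2t_0$.

Since $\theta=0$ at $(t,x(t))$, the persistence of $\theta<0$ and \eqref{escape} show that $0\le\theta<\theta_1$ along $\chi_1$ on $[t,t']$. By \eqref{rare}, at time $t'$ we have $0<\chi_2-\chi_1\le\ell(t')$, and the values of $\omega$ on the two curves differ by at most $\theta_1$.

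From time $t'$ to time $t$, the function $\omega$ increases along $\chi_1$ by at least $cdT/(2D(\theta_1))$, by \eqref{mono}. Along $\chi_2$ we have $L_-\omega\le cm/D$, so by \eqref{escape} it increases by at most
\[
C_2=\int_0^\infty\frac{cm}{D(\theta_1+g\tau)}\,d\tau<\infty.
\]
Choose $T=T(\sigma,d)$ so that $cdT/(2D(\theta_1))=C_2+\theta_1+1$. Then
\[
\omega(t,\chi_1(t))-\omega(t,\chi_2(t))\ge1,\qquad0<\chi_2(t)-\chi_1(t)\le\ell(t')+2t'.
\]
So $-\partial_x\omega\ge(\ell(t')+2t')^{-1}$ at some point between the two curves. If $\mu<1$, then $\ell(t')\le Ct^\mu$. If $\mu\ge1$, then $\ell(t')\le2e^Tt\sinh(\theta_1)/a_*$ for small $t$. This proves the lower bound in \eqref{rate} for the minus sign, with the stated dependence of the constant. The plus sign follows by reflection.
\end{proof}

It remains to show that rarefactive zeros occur for small data. Adding a constant to $\omega$ is a symmetry when $\gamma=0$, so we may take the FLRW solution to be $\theta=0$, $\omega=cms$. Writing $\theta=\delta\vartheta$ and $\omega=cms+\delta\zeta$ turns \eqref{eul} into
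\begin{equation}\label{scaled}
\bigl(\partial_s+t\lambda_\pm(\delta\vartheta)\partial_x\bigr)(\vartheta\pm\zeta)=m\,\frac{\lambda_\pm(\delta\vartheta)-\lambda_\pm(0)}\delta,
\end{equation}
which depends smoothly on $\delta\in\Rbb$. At $\delta=0$, the functions $(\Theta,Z)=t^\mu(\vartheta,\zeta)$ solve the linear system
\begin{equation}\label{lin}
\partial_s\Theta+ct\partial_xZ=0,\qquad\partial_sZ+ct\partial_x\Theta=-\mu Z.
\end{equation}
The $H^k$ norm of $(\Theta,Z)$ is non-increasing in $s$. So $\partial_s\Theta$ and $\partial_sZ+\mu Z$ are $O(t)$ in $H^{k-1}$, and $(\Theta,Z)\to(W,0)$ in $H^{k-1}$ for some function $W$. By interpolation, the convergence also holds in $H^{k-1/4}\subset C^1$. The map $(\vartheta_0,\zeta_0)\mapsto W$ is linear and bounded from $H^k$ to $C^1$. Let $\Gc\subset H^k(\Tbb,\Rbb^2)$ be the open cone of data for which $W$ has a zero at which $W'>0$.

\begin{prop}\label{prop-cones}
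The closure of $\Gc$ contains every pair $(\vartheta_0,\zeta_0)$ with $\int_\Tbb\vartheta_0\,dx=0$. Each element of $\Gc$ has a neighbourhood $\mathcal N$ in $H^k$ and a $\delta_0>0$ such that all data $(\theta_0,\omega_0)\in\delta\mathcal N$, $0<\delta<\delta_0$, is $d_\sigma$-admissible and generates a solution with a rarefactive zero.
\end{prop}
\begin{proof}
Let $n>0$ be a frequency of $\Tbb$. The system \eqref{lin} has solutions $(\Theta,Z)=(\phi\sin nx,\psi\cos nx)$ with $\phi'=cnt\psi$ and $\phi^2+\psi^2$ non-increasing. Prescribing $(\phi,\psi)=(1,0)$ at a time $t_1$ with $cnt_1<1$ gives $\lim_{t\searrow0}\phi\ge1-cnt_1>0$. So $\sin nx$ is a possible limit $W$.

If $\vartheta_0$ has mean zero, then so does $W$. After adding a small multiple of the above mode, we may assume that $W\not\equiv0$, so that $W$ changes sign. Adding a constant to $\vartheta_0$ adds the same constant to $W$. By Sard's theorem, there are arbitrarily small constants for which all zeros of $W$ become simple, and then $W'>0$ at one of them. This proves the first assertion.

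Now suppose that $W(x_*)=0<W'(x_*)$, and choose $\varrho>0$ with $W'>0$ on $[x_*-2\varrho,x_*+2\varrho]$. Since $(\Theta,Z)\to(W,0)$ in $C^1$, there is a $t_0\le\varrho/3$ at which the linear solution satisfies
\[
\partial_x\vartheta>|\partial_x\zeta|\ \text{ on }[x_*-2\varrho,x_*+2\varrho],\qquad\vartheta(t_0,x_*-\varrho)<0<\vartheta(t_0,x_*+\varrho).
\]
We apply continuous dependence to \eqref{scaled} on $[t_0,1]$, with $\delta$ adjoined as a constant unknown. The inequalities above then persist for nearby data and small $\delta>0$, and they provide a rarefactive zero. Admissibility for small $\delta$ is immediate from \eqref{adm}.
\end{proof}

\begin{rem}
The special data used in \cite[\S7]{Oli24} belongs to $\Gc$, since its limit $W$ is a non-zero multiple of a sine. For the data of Proposition \ref{prop-cones} with $\delta$ small, the rate $t^{1-3\sigma}$ is sharp when $\sigma<\frac23$, by \eqref{rate} and \eqref{rate2}. When $\sigma\ge\frac23$, the gradient of $\ln\rho$ per unit \emph{proper} length, namely $t\partial_x\rho/\rho$, does not decay. At all sufficiently late times its maximum exceeds a positive constant that depends only on $\sigma$, however small the perturbation.
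\end{rem}

\begin{thebibliography}{99}
\bibitem{BMO23} F.~Beyer, E.~Marshall and T.A.~Oliynyk, \emph{Future instability of FLRW fluid solutions for linear equations of state $p=K\rho$ with $1/3<K<1$}, Phys. Rev. D \textbf{107} (2023), 104030.
\bibitem{Bjo83} J.D.~Bjorken, \emph{Highly relativistic nucleus-nucleus collisions: the central rapidity region}, Phys. Rev. D \textbf{27} (1983), 140--151.
\bibitem{CEHS24} G.~Chen, F.A.~El-Katri, Y.~Hu and Y.~Shen, \emph{Global solution and singularity formation for the supersonic expanding wave of compressible Euler equations with radial symmetry}, arXiv:2404.07830.
\bibitem{Fou22} G.~Fournodavlos, \emph{Future dynamics of FLRW for the massless-scalar field system with positive cosmological constant}, J. Math. Phys. \textbf{63} (2022), arXiv:2104.03771.
\bibitem{FMO24} G.~Fournodavlos, E.~Marshall and T.A.~Oliynyk, \emph{Future stability of perfect fluids with extreme tilt and linear equation of state $p=c_s^2\rho$ for the Einstein-Euler system with positive cosmological constant: the range $\frac13<c_s^2<\frac37$}, arXiv:2404.06789.
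\bibitem{HS15} M.~Had\v zi\'c and J.~Speck, \emph{The global future stability of the FLRW solutions to the dust-Einstein system with a positive cosmological constant}, J. Hyperbolic Differ. Equ. \textbf{12} (2015), 87--188.
\bibitem{Kat75} T.~Kato, \emph{The Cauchy problem for quasi-linear symmetric hyperbolic systems}, Arch. Rational Mech. Anal. \textbf{58} (1975), 181--205.
\bibitem{Lax64} P.D.~Lax, \emph{Development of singularities of solutions of nonlinear hyperbolic partial differential equations}, J. Math. Phys. \textbf{5} (1964), 611--613.
\bibitem{LT11} P.G.~LeFloch and S.B.~Tchapnda, \emph{Plane-symmetric spacetimes with positive cosmological constant. The case of stiff fluids}, arXiv:1011.4571.
\bibitem{LV13} C.~L\"ubbe and J.A.~Valiente Kroon, \emph{A conformal approach for the analysis of the non-linear stability of radiation cosmologies}, Ann. Physics \textbf{328} (2013), 1--25.
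\bibitem{Maj84} A.~Majda, \emph{Compressible fluid flow and systems of conservation laws in several space variables}, Springer, 1984.
\bibitem{Mar26} E.~Marshall, \emph{Ultraviolet cascades, norm inflation, and the Rendall instability for the Einstein-Euler system with positive cosmological constant}, arXiv:2607.11375.
\bibitem{MO23} E.~Marshall and T.A.~Oliynyk, \emph{On the stability of relativistic perfect fluids with linear equations of state $p=K\rho$ where $1/3<K<1$}, Lett. Math. Phys. \textbf{113} (2023), arXiv:2209.06982.
\bibitem{OO26} M.~Ofner and T.A.~Oliynyk, \emph{Sharp lifespan results for plane-symmetric fluids on decelerated spacetimes}, arXiv:2609.38118.
\bibitem{Oli21} T.A.~Oliynyk, \emph{Future global stability for relativistic perfect fluids with linear equations of state $p=K\rho$ where $1/3<K<1/2$}, SIAM J. Math. Anal. \textbf{53} (2021), arXiv:2002.12526.
\bibitem{Oli24} T.A.~Oliynyk, \emph{On the fractional density gradient blow-up conjecture of Rendall}, Comm. Math. Phys. \textbf{405} (2024), arXiv:2310.19184.
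\bibitem{Ren04} A.D.~Rendall, \emph{Asymptotics of solutions of the Einstein equations with positive cosmological constant}, Ann. Henri Poincar\'e \textbf{5} (2004), 1041--1064.
\bibitem{RS13} I.~Rodnianski and J.~Speck, \emph{The nonlinear future stability of the FLRW family of solutions to the irrotational Euler-Einstein system with a positive cosmological constant}, J. Eur. Math. Soc. \textbf{15} (2013), 2369--2462.
\bibitem{Spe12} J.~Speck, \emph{The nonlinear future stability of the FLRW family of solutions to the Euler-Einstein system with a positive cosmological constant}, Selecta Math. \textbf{18} (2012), 633--715.
\bibitem{Tch08} S.B.~Tchapnda, \emph{The plane symmetric Einstein-dust system with positive cosmological constant}, arXiv:0709.3958.
\bibitem{TR03} S.B.~Tchapnda and A.D.~Rendall, \emph{Global existence and asymptotic behaviour in the future for the Einstein-Vlasov system with positive cosmological constant}, Class. Quantum Grav. \textbf{20} (2003), 3037--3049.
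\end{thebibliography}

\end{document}
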